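\documentclass[a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{hyperref}

\def\R{\mathbb{R}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Point masses, corners and sign uncertainty]{Point masses, corners,\\ and the sign uncertainty principle on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let ${\bf A}$ be the smallest radius beyond which a nonzero integrable function $f:\R\to\R$ with $\widehat f=f$ and $f(0)=0$ can be nonnegative. Gon\c{c}alves, Oliveira e Silva and Steinerberger showed that $0.45\leq{\bf A}\leq 0.594$. The upper bound has since been lowered to $0.5671$, with $0.557$ announced, while the lower bound has not moved. We prove that $0.54<{\bf A}<0.555$. The second inequality was conjectured by Gon\c{c}alves, Oliveira e Silva and Ramos. The lower bound comes from an explicit measure with point masses at $\pm0.54$, and the upper bound from an explicit function with corners at multiples of $0.555$.
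\end{abstract}

\maketitle

\section{Introduction and main results}
Our convention for the Fourier transform is
$$\widehat f(y)=\int_{\R}f(x)e^{-2\pi ixy}\,dx,$$
and likewise for finite measures. An integrable function with integrable Fourier transform is identified with its continuous representative.

\subsection{Setup}
Let $\mathcal A$ be the set of nonzero even functions $f:\R\to\R$ such that $f,\widehat f\in L^1(\R)$, $f(0)\leq0$ and $\widehat f(0)\leq 0$. Both $f$ and $\widehat f$ have nonpositive integral, so both take negative values. The last sign change of $f$ occurs at
$$A(f):=\inf\{r>0: f(x)\geq0\text{ for }|x|>r\}\in(0,\infty].$$
Bourgain, Clozel and Kahane \cite{BCK} discovered that the dilation invariant product $A(f)A(\widehat f)$ cannot be small. The sharp constant in their uncertainty principle is
$${\bf A}:=\inf_{f\in\mathcal A}\sqrt{A(f)A(\widehat f)},$$
which is denoted by $\mathrm A_+(1)$ in much of the later literature.

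\subsection{One-dimensional bounds}
The original estimates in \cite{BCK} were $0.1687\leq{\bf A}^2\leq0.41$. They were sharpened in \cite[Theorem 2]{GOSS}.

\begin{theorem}[Gon\c{c}alves, Oliveira e Silva \& Steinerberger]\label{old}
We have $0.45\leq{\bf A}\leq 0.594$.
\end{theorem}

The analogous constant is now known exactly in dimension $12$ \cite{CG} and asymptotically in high dimensions \cite[Chapter 1]{OAI}. On the line, all subsequent numerical progress concerns the upper bound. Cohn and Gon\c{c}alves \cite{CG} obtained ${\bf A}\leq0.572990$. Georgiev, G\'omez-Serrano, Tao and Wagner \cite[Problem 6.11]{GGTW} obtained ${\bf A}^2\leq 0.321591$, that is, ${\bf A}\leq0.5671$. Both papers use polynomials multiplied by a Gaussian. The second one also reports the unpublished bound ${\bf A}^2\leq0.3102$, or ${\bf A}\leq0.55696$, of Cohn, de Laat and Gon\c{c}alves. The lower bound $0.45$ has remained the best available one; see \cite[\S2.4]{Lee1}.

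On the basis of computations in finite cyclic groups, Gon\c{c}alves, Oliveira e Silva and Ramos conjectured that ${\bf A}<0.555$ \cite[Conjecture 1.7]{GOSR}. Lee \cite{Lee2} recently showed that their normalized discrete constants do converge to ${\bf A}$. Our main result proves the conjectured inequality, together with a lower bound that is within three percent of it.

\begin{theorem}\label{main}
Every $f\in\mathcal A$ satisfies
$$A(f)A(\widehat f)>0.2916,$$
and there exists $f\in\mathcal A$ with $\widehat f=f$ and $A(f)<0.555$. Consequently,
$$0.54<{\bf A}<0.555.$$
\end{theorem}

The strict inequality ${\bf A}>0.54$ follows from the first assertion because the infimum is attained \cite[Theorem 3]{GOSS}.

The lower bound is proved by duality. We write down a measure which annihilates every $f$ with $\widehat f=f$ and $f(0)=0$, is positive outside $(-0.54,0.54)$, and is very small inside that interval. It plays the part of the summation formula used in dimension $12$ in \cite{CG}, but consists of two point masses and a bounded density. One term of the density is a Hermite function with eigenvalue $-1$, a device taken from \cite[\S4.1]{GOSS}.

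For the upper bound we add to a combination of Hermite functions a term $h+\widehat h$, where $h$ is compactly supported, positive definite, and has corners at multiples of $a=0.555$. The corner at $a$ lets the function climb steeply to zero and then stay almost flat. Its price is a slowly decaying tail $\widehat h$, and positive definiteness gives that tail the right sign.

Both arguments end with finitely many evaluations of explicit elementary functions. Every tabulated value is used only up to an error of one unit in its last digit, and the passage from these values to whole intervals is justified by explicit derivative bounds.

\subsection{Extremizers}
We do not determine ${\bf A}$ exactly. Conjecture 1.7 in \cite{GOSR} also has a second part, which predicts that extremizers vanish identically on a sequence of intervals, and we do not prove it. That prediction, and the positions of the double roots found in \cite{CG,GGTW}, did guide both constructions. Our function is close to zero on $[0.555,1]$ and on $[2.3,3]$, while our density is small on $[1.04,2]$, where the function is large.

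\subsection{Overview}
In \S\ref{sec:special} we record facts about some special functions and prove a positivity test. In \S\ref{sec:reductions} we reduce matters to Fourier invariant functions and control their mass near the origin. Theorem \ref{main} is proved in \S\ref{sec:proof}: the lower bound in \S\ref{sec:lower} and the upper bound in \S\ref{sec:upper}.

\section{Special functions and interpolation}\label{sec:special}

\subsection{Hermite functions}
Let $H_n$ be the Hermite polynomials, as in \cite{Sz}. We normalize the even Hermite functions by their value at the origin:
$$\ell_k(x):=\frac{H_{2k}(\sqrt{2\pi}\,x)}{H_{2k}(0)}\,e^{-\pi x^2},\qquad \ell_k(0)=1,\qquad\widehat{\ell_k}=(-1)^k\ell_k.$$
They can be evaluated from $\ell_0(x)=e^{-\pi x^2}$ and
$$(k+\tfrac12)\ell_{k+1}(x)=(2k+\tfrac12-2\pi x^2)\ell_k(x)-k\ell_{k-1}(x).$$

\begin{lemma}\label{hermite}
Let $0\leq k\leq10$.
\begin{itemize}
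\item[(a)] For every $m\geq1$ we have $\|\ell_k^{(m)}\|_{L^\infty}\leq2.4\,\big(2\pi(4k+m)\big)^{m/2}$.
\item[(b)] For $x\geq\sqrt{(4k+1)/(2\pi)}$, the function $(-1)^k\ell_k$ is positive, decreasing and log-concave.
\item[(c)] The quotient $\ell_8/\ell_{10}$ is decreasing on $[2.6,\infty)$.
\end{itemize}
\end{lemma}

\begin{proof}
The functions $e_n(t):=(2^nn!)^{-1/2}H_n(t)e^{-t^2/2}$ satisfy $|e_n|\leq1$ on $\R$, by \cite{I}, and
$$e_n'=\sqrt{n/2}\,e_{n-1}-\sqrt{(n+1)/2}\,e_{n+1}.$$
The two square roots add up to at most $\sqrt{2n+1}$. Iteration and the arithmetic-geometric mean inequality give
$$|e_{2k}^{(m)}|\leq\prod_{i=0}^{m-1}\sqrt{4k+2i+1}\leq(4k+m)^{m/2}.$$
Since $|e_{2k}(0)|^{-1}=2^k\binom{2k}{k}^{-1/2}\leq2.4$ for $k\leq10$, this proves (a).

We have $\ell_k''=2\pi(2\pi x^2-4k-1)\ell_k$. On the half-line in (b), the function $|\ell_k|$ is therefore convex. As it tends to zero and $\ell_k$ is analytic, it is decreasing and has no zeros there. The sign is that of $H_{2k}(0)$, and log-concavity holds because $H_{2k}$ has only real zeros. For (c), note that
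$$2(n+1)\frac{H_n(t)}{H_{n+1}(t)}=\frac{H_{n+1}'(t)}{H_{n+1}(t)}=\sum_{H_{n+1}(\zeta)=0}\frac1{t-\zeta}$$
is positive and decreasing to the right of the zeros, and multiply over $16\leq n\leq19$.
\end{proof}

\subsection{Legendre polynomials and Bessel functions}
Let $P_n$ be the Legendre polynomials, so that $|P_n|\leq P_n(1)=1$ on $[-1,1]$. Let
$$j_n(\omega):=(-\omega)^n\Big(\frac1\omega\frac{d}{d\omega}\Big)^n\frac{\sin\omega}{\omega}$$
be the spherical Bessel functions. Rodrigues' formula and integration by parts give the classical identity
\begin{equation}\label{legendre}
\int_{-1}^1P_n(t)e^{i\omega t}\,dt=2i^nj_n(\omega).
\end{equation}

\subsection{Bohman's function}
Fix $s:=11/2$. Following \cite{Bo}, define
$$\phi(u):=\Big(1-\frac{|u|}s\Big)\cos\frac{\pi u}s+\frac1\pi\sin\frac{\pi|u|}s\quad\text{for }|u|\leq s,$$
and $\phi(u):=0$ otherwise. This is $2/s$ times the convolution of $\cos(\pi u/s)\chi_{[-s/2,s/2]}(u)$ with itself. Hence
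\begin{equation}\label{phihat}
\widehat\phi(\xi)=\frac{8s}{\pi^2}\Big(\frac{\cos\pi s\xi}{1-4s^2\xi^2}\Big)^2\geq0.
\end{equation}
On $(0,s)$ we have $\phi'(u)=-\frac\pi s(1-\frac us)\sin\frac{\pi u}s$. Thus $\phi$ decreases from $1$ to $0$ on that interval, where it satisfies
\begin{equation}\label{phibounds}
\phi(u)\leq\frac{\pi^2}3\Big(1-\frac us\Big)^3,\qquad
|\phi^{(k)}(u)|\leq\Big(\frac\pi s\Big)^k\Big(1-\frac us+\frac{k-1}\pi\Big)\quad(k\geq1).
\end{equation}

\subsection{A positivity test}
For a sequence $(y_i)$, write $\delta^2y_i:=y_{i-1}-2y_i+y_{i+1}$ and $\delta^4:=\delta^2\delta^2$.

\begin{lemma}\label{test}
Let $x_i=x_0+i\tau$ for $-2\leq i\leq3$, where $\tau>0$. Let $g\in C^6([x_{-2},x_3])$ satisfy $\tau^6|g^{(6)}|\leq M$, and let $y_i$ be numbers with $|g(x_i)-y_i|\leq\eta$. Given $\varepsilon\geq0$, set $z_i:=y_i-\varepsilon-2\eta$. If $z_0,z_1>0$ and
\begin{equation}\label{criterion}
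(\sqrt{z_0}+\sqrt{z_1})^2>\frac{\delta^2y_0+\delta^2y_1+\max\{\delta^2y_0,\delta^2y_1\}}6+\frac3{32}\max\{0,-\delta^4y_0,-\delta^4y_1\}+\frac{5M}{256},
\end{equation}
then $g>\varepsilon$ on $[x_0,x_1]$.
\end{lemma}

\begin{proof}
The claim is clear at the endpoints, so let $0<t<1$. By Everett's formula, the polynomial $Y$ of degree at most five with $Y(i)=y_i$ is
\begin{align*}
Y(t)={}&(1-t)y_0+ty_1-\frac{t(1-t)}6\big((2-t)\delta^2y_0+(1+t)\delta^2y_1\big)\\
&+\frac{t(1-t)(1+t)(2-t)}{120}\big((3-t)\delta^4y_0+(2+t)\delta^4y_1\big).
\end{align*}
The Lebesgue function of the six nodes is at most $89/64<2$ on $[0,1]$. Since $(1+t)(2-t)\leq9/4$ and $(2+t)(3-t)\leq25/4$, the remainder formula for Lagrange interpolation gives
$$|g(x_0+t\tau)-Y(t)|\leq2\eta+\frac{5M}{256}\,t(1-t).$$
If $R$ denotes the right-hand side of \eqref{criterion}, it follows that
$$g(x_0+t\tau)-\varepsilon\geq t(1-t)\Big(\frac{z_0}t+\frac{z_1}{1-t}-R\Big)\geq t(1-t)\big((\sqrt{z_0}+\sqrt{z_1})^2-R\big)>0,$$
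where the second step is the Cauchy--Schwarz inequality.
\end{proof}

We apply the lemma to each cell of an equally spaced table. Accordingly, each table extends two steps beyond both ends of the interval under study.

\section{Preliminary reductions}\label{sec:reductions}

\subsection{Reduction to $f=\widehat f$ and $f(0)=0$}\label{sec:selfdual}
Call $f\in\mathcal A$ \emph{admissible} if $\widehat f=f$ and $f(0)=0$. We recall from \cite{BCK} why lower bounds need only be proved for such functions.

Let $f\in\mathcal A$ have $A(f)A(\widehat f)=r^2<\infty$. After a dilation, $A(f)=A(\widehat f)=r$. The function $g:=f+\widehat f$ equals its Fourier transform, has $g(0)\leq0$, and is nonnegative for $|x|\geq r$. It is not identically zero, since otherwise $f$ and $\widehat f$ would both be supported in $[-r,r]$. Then $g-g(0)\ell_0$ is admissible and nonnegative for $|x|\geq r$.

\subsection{Mass near the origin}
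From now on, $b:=0.54$. The next lemma is a variant of the argument behind the lower bound in \cite{BCK}; compare \cite[\S7.1]{GOSS}. We write $f^\pm:=\max\{\pm f,0\}$.

\begin{lemma}\label{mass}
If $f$ is admissible and $A(f)\leq b$, then
$$\int_{|x|<b}|f(x)|\,dx\leq3.1\int_{|x|\geq b}f(x)\,dx.$$
\end{lemma}

\begin{proof}
Let $I_\pm:=\int_{-b}^bf^\pm$. Since $\int f=0$, the integrals in the statement equal $I_-+I_+$ and $I_--I_+$, respectively. Moreover,
$$f(x)=\int_\R f(y)(\cos2\pi xy-1)\,dy\leq\int_{-b}^bf^-(y)(1-\cos2\pi xy)\,dy.$$
The right-hand side is nonnegative, so it also bounds $f^+(x)$. We integrate over $|x|<b$ and use that $\sin(2\pi by)/y$ decreases on $(0,b]$:
$$I_+\leq\int_{-b}^bf^-(y)\Big(2b-\frac{\sin2\pi by}{\pi y}\Big)dy\leq\Big(2b-\frac{\sin2\pi b^2}{\pi b}\Big)I_-\leq0.511\,I_-.$$
The lemma follows because $1.511/0.489<3.1$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}
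All decimal numbers that occur in definitions are exact.

\subsection{Proof of the lower bound}\label{sec:lower}
Let $c:=1.04$, and define polynomials $p=\sum p_nP_n$ and $q=\sum q_nP_n$ by
\begin{align*}
p&:=2.3892P_0-4.4794P_2+0.47P_4+0.3657P_6-0.1275P_8+0.0207P_{10}-0.0022P_{12},\\
q&:=2.58P_0+1.31P_2-0.97P_3.
\end{align*}
Consider the finite even signed measure
$$\sigma:=0.425(\delta_b+\delta_{-b})+\rho(x)\,dx,\qquad
\rho(x):=\begin{cases}p(x/b)&\text{if }|x|<b,\\ q(4|x|-3.16)&\text{if }b\leq|x|\leq c,\\0&\text{if }|x|>c.\end{cases}$$
By \eqref{legendre},
$$\widehat\sigma(x)=0.85\cos2\pi bx+2b\sum_{n\text{ even}}(-1)^{n/2}p_nj_n(2\pi bx)+\sum_nq_nj_n\Big(\frac{\pi x}2\Big)\cos\Big(1.58\pi x+\frac{n\pi}2\Big).$$
Finally, define the even functions
$$V:=1-\widehat\sigma,\qquad W:=V+0.36\,\ell_5,\qquad G:=W+\rho.$$

\begin{lemma}\label{identity}
Every admissible function $f$ satisfies
$$0.85f(b)+\int_\R f(x)G(x)\,dx=0.$$
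\end{lemma}

\begin{proof}
The left-hand side equals
$$\Big(\int f\,d\sigma-\int f\,\widehat\sigma\Big)+\int f+0.36\int f\ell_5.$$
The first term vanishes since $\int f\,\widehat\sigma=\int\widehat f\,d\sigma$. The second is $\widehat f(0)=0$. The third vanishes since $\int f\ell_5=\int\widehat f\,\ell_5=\int f\,\widehat{\ell_5}=-\int f\ell_5$.
\end{proof}

The identity holds for any choice of the coefficients. Ours were chosen so that $G$ is nearly zero on $(-b,b)$ and positive elsewhere.

\begin{lemma}\label{inside}
If $|x|<b$, then $|G(x)|\leq0.0018$.
\end{lemma}

\begin{proof}
On $(-b,b)$, the function $G$ agrees with the entire function $W(x)+p(x/b)$. We interpolate it at the sixteen Chebyshev nodes $\pm x_i$, where $x_i=b\cos\frac{(2i-1)\pi}{32}$ for $1\leq i\leq8$. Evaluation gives
$$|G(x_i)|\leq0.0004\qquad(1\leq i\leq8).$$
The Lebesgue constant of these nodes is at most $1+\frac2\pi\log16<2.8$; see \cite[Chapter 1]{R}.

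Since $|p|\leq7.86$ and $|q|\leq4.86$ on $[-1,1]$, the total variation of $\sigma$ is less than $15$. As $p$ has degree $12$, Lemma \ref{hermite}(a) gives
$$|G^{(16)}|\leq15(2\pi c)^{16}+0.36\cdot2.4\,(72\pi)^8<6\cdot10^{18}$$
on $(-b,b)$. The interpolation error is thus at most $6\cdot10^{18}\,b^{16}/(2^{15}\,16!)<0.0005$. Therefore $|G|\leq2.8\cdot0.0004+0.0005<0.0018$.
\end{proof}

\begin{lemma}\label{outside}
If $|x|\geq b$, then $G(x)\geq0.006$.
\end{lemma}

\begin{proof}
On $[-1,1]$ we have $q\geq2.58-1.31-0.97>0$. It therefore suffices to prove that $W>0.006$ on $[0.5,\infty)$. We shall use the estimate
\begin{equation}\label{sixth}
|V^{(6)}|\leq\int(2\pi y)^6\,d|\sigma|(y)\leq(2\pi)^6\Big(0.85\,b^6+\frac27\cdot7.86\,b^7+\frac27\cdot4.86\,c^7\Big)<1.2\cdot10^5.
\end{equation}

\smallskip
\noindent\emph{The range $0.5\leq x\leq2.4$.}
By \eqref{sixth} and Lemma \ref{hermite}(a), $|W^{(6)}|<4\cdot10^6$. We apply Lemma \ref{test} to $W$ with $\tau=0.05$, $M=0.07$, $\eta=0.001$ and $\varepsilon=0.006$. The values of $10^3W(x)$ are as follows. Here and below, the argument is the sum of the row label and the column label.
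\begin{center}
\smallskip
\begin{tabular}{r|rrrrrrrrrr}
&0&.05&.10&.15&.20&.25&.30&.35&.40&.45\\\hline
0.4&$-654$&217&940&1444&1699&1714&1538&1242&901&581\\
0.9&325&152&58&22&21&32&39&38&29&19\\
1.4&13&17&30&48&66&76&75&62&41&21\\
1.9&13&29&81&180&330&532&781&1067&1374&1686\\
2.4&1981&2243&2452
\end{tabular}
\smallskip
\end{center}
On every cell in $[0.5,2.4]$, the left-hand side of \eqref{criterion} is more than twice the right-hand side.

For $x\geq2.4$, Lemma \ref{hermite}(b) gives $0.36|\ell_5(x)|\leq0.36|\ell_5(2.4)|<0.0052$. It remains to show that $V>0.012$ on $[2.4,\infty)$.

\smallskip
\noindent\emph{The range $2.4\leq x\leq10$.}
By \eqref{sixth}, we may apply Lemma \ref{test} to $V$ with $\tau=0.2$, $M=7.7$, $\eta=0.001$ and $\varepsilon=0.012$. The values of $10^3V(x)$ are:
\begin{center}
\smallskip
\begin{tabular}{r|rrrrrrrrrr}
&0&0.2&0.4&0.6&0.8&1.0&1.2&1.4&1.6&1.8\\\hline
2&222&814&1986&2666&2205&1087&259&76&206&359\\
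4&691&1365&2052&2171&1572&733&218&153&325&619\\
6&1106&1710&2056&1814&1108&426&137&235&537&962\\
8&1483&1904&1909&1401&681&194&146&426&852&1331\\
10&1757&1909&1603
\end{tabular}
\smallskip
\end{center}
Condition \eqref{criterion} holds on every cell in $[2.4,10]$. The closest case is $[3.2,3.4]$, where the left-hand side exceeds $0.55$ and the right-hand side is less than $0.49$.

\smallskip
\noindent\emph{The range $x\geq10$.}
Since $\rho$ is piecewise polynomial, repeated integration by parts terminates and gives
$$\widehat\sigma(x)=C_b(x)\cos2\pi bx+S_b(x)\sin2\pi bx+C_c(x)\cos2\pi cx+S_c(x)\sin2\pi cx.$$
The four amplitudes are polynomials in $1/x$. With their nonconstant coefficients rounded to the digits shown, they are
\begin{align*}
C_b(x)&=0.85+\frac{1.537}{x^2}-\frac{1.148}{x^4}-\frac{8.741}{x^6}+\frac{111.5}{x^8}-\frac{466.2}{x^{10}}+\frac{322.8}{x^{12}},\\
S_b(x)&=-\frac{1.981}{x}+\frac{1.601}{x^3}-\frac{3.112}{x^5}+\frac{31.24}{x^7}-\frac{279.9}{x^9}+\frac{502.5}{x^{11}}-\frac{95.15}{x^{13}},\\
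C_c(x)&=-\frac{0.383}{x^2}+\frac{1.195}{x^4},\qquad S_c(x)=\frac{0.929}{x}+\frac{1.370}{x^3}.
\end{align*}
For $x\geq10$ we get $|C_b|\leq0.866$, $|S_b|\leq0.2$, $|C_c|\leq0.004$ and $|S_c|\leq0.095$. Hence
$$|\widehat\sigma(x)|\leq\sqrt{0.866^2+0.2^2}+\sqrt{0.004^2+0.095^2}<0.985,$$
and $V(x)>0.015$.
\end{proof}

\begin{proof}[Proof of the lower bound]
By \S\ref{sec:selfdual}, it suffices to rule out an admissible $f$ with $A(f)\leq b$. For such a function, $f(b)\geq0$ by continuity. The integral $J:=\int_{|x|\geq b}f$ is strictly positive, because otherwise Lemma \ref{mass} would force $f\equiv0$. Lemmas \ref{mass}--\ref{outside} now give
$$0=0.85f(b)+\int_\R fG\geq0.006\,J-0.0018\cdot3.1\,J>0,$$
a contradiction. Thus $A(f)A(\widehat f)>b^2=0.2916$ for all $f\in\mathcal A$.
\end{proof}

\subsection{Proof of the upper bound by an explicit example}\label{sec:upper}
Let $a:=0.555$. Consider the cosine series
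$$T(u):=\sum_{n\geq2}w_n\cos2\pi\nu_nu,$$
where
$$(w_2,w_3,w_4):=(0.28,\,0.138,\,0.073),\qquad(\nu_2,\nu_3,\nu_4):=(1.93,\,2.96,\,3.99),$$
and $w_n:=n^{-2}$, $\nu_n:=n$ for $n\geq5$. Our example is
\begin{equation}\label{example}
f:=Q+h+\widehat h,
\end{equation}
where $h(x):=\phi(x/a)\,T(x/a)$ and
$$Q:=-2.583\,\ell_0+0.79\,\ell_2+0.838\,\ell_4+0.292\,\ell_6-0.066\,\ell_8+0.015\,\ell_{10}.$$

\begin{lemma}\label{member}
We have $\widehat h\geq0$. The function \eqref{example} belongs to $\mathcal A$ and satisfies $\widehat f=f$.
\end{lemma}

\begin{proof}
The weights $w_n$ are positive and summable. By \eqref{phihat}, the function
$$\widehat h(y)=\frac a2\sum_{n\geq2}w_n\big(\widehat\phi(ay-\nu_n)+\widehat\phi(ay+\nu_n)\big)$$
is therefore nonnegative and integrable. Since $h$ is even and $\widehat Q=Q$, we get $f\in L^1(\R)$ and $\widehat f=f$. At the origin,
$$Q(0)=-0.714,\qquad h(0)=T(0)=0.491+\frac{\pi^2}6-\frac{205}{144}<0.7124,$$
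and
$$\widehat h(0)\leq\frac{44\,a\,T(0)}{\pi^2(121\nu_2^2-1)^2}<10^{-5}.$$
Hence $f(0)<0$.
\end{proof}

It remains to study the sign of $Q+h$ on $[a,\infty)$. The Fourier series of the Bernoulli polynomial $B_2(t)=t^2-t+\frac16$ shows that, for each integer $m$, the function $T$ agrees on $[m,m+1]$ with the entire function
$$T_m(u):=\pi^2B_2(u-m)-\cos2\pi u+\sum_{n=2}^4\Big(w_n\cos2\pi\nu_nu-\frac{\cos2\pi nu}{n^2}\Big).$$
Define
$$F_m(u):=Q(au)+\phi(u)T_m(u)\qquad(0<u<s).$$
Then $F_m$ is smooth, and $F_m(u)=(Q+h)(au)$ whenever $m\leq u\leq m+1$.

\begin{lemma}\label{derivatives}
We have $|Q^{(6)}|\leq1.5\cdot10^7$ on $\R$. Moreover, $20^{-6}|F_1^{(6)}|\leq0.25$ on $[0.9,2.1]$, while $20^{-6}|F_3^{(6)}|\leq0.17$ on $[3.5,4.1]$ and $20^{-6}|F_4^{(6)}|\leq0.17$ on $[3.9,5.1]$.
\end{lemma}

\begin{proof}
The first bound is Lemma \ref{hermite}(a), applied term by term. It shows that $Q(au)$ contributes less than $0.007$ to each of the other bounds.

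Write $T_m=D_1+D_2+D_3+D_4$, where $D_1(u):=\pi^2B_2(u-m)-\cos2\pi u$ and $D_2,D_3,D_4$ are the three terms of the sum. Suppose that, on some interval and for $0\leq k\leq6$,
$$|D_n^{(k)}|\leq d_n(2\pi n)^k\qquad\text{and}\qquad|\phi^{(k)}|\leq K\lambda^k.$$
Then Leibniz's rule gives
\begin{equation}\label{leibniz}
20^{-6}|(\phi T_m)^{(6)}|\leq K\sum_{n=1}^4d_n\Big(\frac{2\pi n+\lambda}{20}\Big)^6.
\end{equation}
In all three cases $-0.1\leq u-m\leq1.1$, so we may take $d_1=4$.

On $[0.9,2.1]$ we take $K=\lambda=1$, by \eqref{phibounds}. For $2\leq n\leq4$,
$$\frac{|D_n^{(k)}(u)|}{(2\pi n)^k}\leq\Big|w_n\Big(\frac{\nu_n}n\Big)^k-\frac1{n^2}\Big|+\frac{2\pi(n-\nu_n)u}{n^2},$$
which allows $(d_2,d_3,d_4)=(0.27,0.09,0.02)$. The right-hand side of \eqref{leibniz} is then less than $0.23$.

On the other two intervals, \eqref{phibounds} and $\phi(3.5)<0.14$ allow $K=0.14$ and $\lambda=1.5$. With the trivial choice $d_n=w_n+n^{-2}$ for $2\leq n\leq4$, the right-hand side of \eqref{leibniz} is less than $0.16$.
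\end{proof}

\begin{proposition}\label{positive}
We have $Q(x)+h(x)>0$ for all $x\geq a$.
\end{proposition}

\begin{proof}
We cover $[a,\infty)$ by four ranges.

\smallskip
\noindent\emph{The range $a\leq x\leq2a$.}
By Lemma \ref{derivatives}, we may apply Lemma \ref{test} to $F_1$ with $\tau=0.05$, $M=0.25$, $\eta=10^{-4}$ and $\varepsilon=0$. The values of $10^4F_1(u)$ are:
\begin{center}
\smallskip
\begin{tabular}{r|rrrrrrrrrr}
&0&.05&.10&.15&.20&.25&.30&.35&.40&.45\\\hline
0.9&2348&579&62&77&124&84&39&36&40&28\\
1.4&21&35&41&30&51&126&172&99&70&615\\
1.9&2375&5636&10084&15017&19805
\end{tabular}
\smallskip
\end{center}
Condition \eqref{criterion} holds on every cell in $[1,2]$. The ratio of its two sides is closest to one on $[1,1.05]$, where the left-hand side exceeds $0.026$ and the right-hand side is less than $0.024$.

\smallskip
\noindent\emph{The range $2a\leq x\leq2$.}
Since $|T|\leq T(0)$ and $\phi$ decreases, we have
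$$|h(x)|\leq T(0)\phi(2)<0.4\quad(x\geq2a),\qquad|h(x)|\leq T(0)\phi(3)<0.18\quad(x\geq1.7).$$
The values of $10^3Q(x)$ at $x=0.9,1.0,\dots,2.2$ are
$$-119,\ 186,\ 641,\ 913,\ 958,\ 963,\ 1048,\ 1137,\ 1085,\ 856,\ 544,\ 271,\ 102,\ 27.$$
Lemma \ref{test} with $\tau=0.1$, $M=15$ and $\eta=0.001$ shows that $Q>0.4$ on $[1.1,1.7]$ and $Q>0.18$ on $[1.7,2]$. Indeed, on each of these cells the left-hand side of \eqref{criterion} exceeds $0.8$ and the right-hand side is less than $0.4$.

\smallskip
\noindent\emph{The range $3.6a\leq x\leq5a$.}
Note that $3.6a<2$. We apply Lemma \ref{test} with $\tau=0.05$, $M=0.17$, $\eta=10^{-4}$ and $\varepsilon=0$, to $F_3$ on $[3.6,4]$ and to $F_4$ on $[4,5]$. The values are:
\begin{center}
\smallskip
\begin{tabular}{lr|rrrrrrrrrr}
&&0&.05&.10&.15&.20&.25&.30&.35&.40&.45\\\hline
$10^4F_3$&3.5&4132&3510&2956&2458&1968&1430&852&343&61&93\\
&4.0&393&814&1214\\\hline
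$10^4F_4$&3.9&1530&765&393&259&210&164&109&60&29&16\\
&4.4&19&32&48&65&80&93&95&81&55&28\\
&4.9&15&18&31&41&45
\end{tabular}
\smallskip
\end{center}
Again \eqref{criterion} holds on every cell. For $F_3$ the closest case is $[3.9,3.95]$, where the left-hand side exceeds $0.029$ and the right-hand side is less than $0.020$. For $F_4$ it is $[4.9,4.95]$, with bounds $0.0057$ and $0.0042$.

\smallskip
\noindent\emph{The range $x\geq5a$.}
Here $\ell_0,\ell_2,\dots,\ell_{10}$ are positive by Lemma \ref{hermite}(b), and
$$\frac{\ell_2(x)}{\ell_0(x)}=1-8\pi x^2+\frac{16}3\pi^2x^4\geq4.$$
We have $\ell_8(5a)<0.027$ and $\ell_{10}(5a)>0.27$, so Lemma \ref{hermite}(c) gives $\ell_8\leq0.1\,\ell_{10}$. Therefore
$$Q(x)\geq0.0084\,\ell_{10}(x)>0.$$
This settles the case $x\geq sa=3.0525$, in which $h(x)=0$.

Now let $x=5a+t$ with $0\leq t\leq a/2$. From $\ell_{10}(5a)>0.27$, $\ell_{10}(3.1)>0.011$ and log-concavity we get $\ell_{10}(x)\geq0.27e^{-10t}$. Thus $Q(x)\geq0.0022e^{-10t}$. On the other hand, \eqref{phibounds} gives
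$$|h(x)|\leq T(0)\,\frac{\pi^2}{3\cdot11^3}\Big(1-\frac{2t}a\Big)^3\leq0.0018e^{-6t/a}\leq0.0018e^{-10t}.$$
Hence $Q(x)+h(x)>0$ in this case as well.
\end{proof}

\begin{proof}[Proof of the upper bound]
By Lemma \ref{member} and Proposition \ref{positive}, the function \eqref{example} lies in $\mathcal A$, equals its Fourier transform, and is strictly positive for $|x|\geq a$. By continuity, $A(f)=A(\widehat f)<a=0.555$. This completes the proof of Theorem \ref{main}.
\end{proof}

\end{document}
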